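\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title[Stable laws for Hecke eigenvalues and divisor functions]
{Stable laws for Hecke eigenvalues and divisor functions \\ in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the limiting distribution of the sum of Hecke eigenvalues, and of the divisor function $d_k$, over the integers up to $X$ in a random reduced class modulo $q$. The results hold for almost all $q$ when $X/q$ is a power $(\log q)^A$ below an explicit threshold. For Hecke eigenvalues the threshold is $A=1/2$, and the limit is a symmetric stable law whose index is determined by the Sato--Tate measure. For $d_k$ the limit is semistable, and at $A=2k^2\log k-k^2+1$ we describe the transition to the Gaussian law. All results are unconditional and have sharp cut-offs.
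\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be either the $k$-fold divisor function $d_k$, with $k\ge 2$, or the sequence $\rho_f$ of normalized Hecke eigenvalues of a holomorphic cusp form $f$ of level one. A basic question about $g$ is how
\[
\mathcal S_g(X,q,a)=\sum_{\substack{n\le X\\ n\equiv a \bmod q}} g(n)
\]
is distributed as $a$ runs over the reduced classes modulo $q$.

Fouvry, Ganguly, Kowalski and Michel \cite{FGKM} proved a Gaussian law for smoothed sums of $d_2$ and $\rho_f$ when $q$ is prime and $q^2/X$ tends to infinity more slowly than any power of $q$. Lester and Yesha \cite{LY} removed the smoothing. Kowalski and Ricotta \cite{KR} treated smoothed sums of $d_k$ with $X=q^{k-o(1)}$. In these works the Voronoi formula leads to a dual sum with $q^{o(1)}$ terms, all of whose moments can be computed. The variance is understood in much wider ranges \cite{LZ,Mon,RS}.

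This article concerns the opposite end of the range, where each class contains few integers. There the dual sum is very long, and we know of no limit theorem in the literature. We show that the Gaussian law fails in this regime until $X/q$ reaches a certain power of $\log q$, and we find the laws that replace it. They have infinite variance, so they cannot be found from the moments of $\mathcal S_g$.

Throughout, $A>0$ is fixed, $Q\to\infty$, and $X=X(Q)$ satisfies
\[
X/Q=(\log Q)^{A+o(1)}.
\]
A statement holds for \emph{almost all} $q$ if it holds uniformly for all but $o(Q)$ integers $q\in(Q,2Q]$. Let $Y$ be a random variable with the Sato--Tate density $\frac1{2\pi}\sqrt{4-y^2}$ if $g=\rho_f$, and let $Y=k$ if $g=d_k$. Put
\[
\kappa(s)=\E|Y|^s,\qquad I(s)=s\kappa'(s)-\kappa(s)+1 .
\]
Since $I(0)=0$ and $I'(s)=s\kappa''(s)>0$, for $0<A\le I(2)$ there is a unique $\alpha\in(0,2]$ with $I(\alpha)=A$. We also write
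\[
F_p(s)=\sum_{j\ge0}\frac{|g(p^j)|^s}{p^j},\qquad \mathfrak s(q)=\prod_{p\mid q}F_p(\alpha)^{-1}.
\]

\subsection{Hecke eigenvalues in arithmetic progressions}
For $g=\rho_f$ we have
\[
\kappa(s)=\frac{\Gamma(s+1)}{\Gamma(s/2+1)\Gamma(s/2+2)},\qquad I(2)=\frac12 .
\]

\begin{theorem}\label{hecke}
Let $0<A<1/2$. There is a number $\mathcal B=(\log Q)^{\kappa'(\alpha)+o(1)}$, independent of $q$, with the following property. Let
\[
E_f(X,q,a)=\frac{\mathcal S_{\rho_f}(X,q,a)}{\mathcal B\cdot\big(\mathfrak s(q)Q/\varphi(q)\big)^{1/\alpha}} .
\]
For almost all $q$, uniformly in real $x$,
\[
\frac1{\varphi(q)}\#\big\{a\in(\mathbb Z/q\mathbb Z)^\times: E_f(X,q,a)\le x\big\}=\mathbb P(Z_\alpha\le x)+o(1),
\]
where $Z_\alpha$ is the symmetric stable variable with $\E e^{itZ_\alpha}=e^{-|t|^\alpha}$.
\end{theorem}

Every index $0<\alpha<2$ occurs. The Cauchy law corresponds to
\[
A=1-\frac8{3\pi}\Big(\frac73-\log4\Big)=0.196\ldots.
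\]
Since $\kappa$ is strictly convex and $\kappa(2)=1$, we have $\kappa'(\alpha)<A/2$. So a typical sum is smaller than $(X/q)^{1/2}$ by a power of $\log q$.

\subsection{Divisor functions in arithmetic progressions}
For $g=d_k$ we have $\kappa(s)=k^s$, and $I(2)$ equals
\[
A_k=2k^2\log k-k^2+1 .
\]
The values of $d_k$ at squarefree integers are powers of $k$, and the limit law remembers this. Let
\[
N_j=\frac{X}{\log X}\frac{(\log\log X)^{j-1}}{(j-1)!},\qquad
G(y)=\frac1{\Gamma(1+y)}\prod_p\Big(1+\frac yp\Big)\Big(1-\frac1p\Big)^y,
\]
and let $J$ be the largest integer with $N_J\ge Q$. Define
\begin{equation}\label{nu d}
\nu_q=G(k^\alpha)\frac{N_J}{Q}\sum_{\substack{b\ \mathrm{squarefull}\\ (b,q)=1}}\frac1b\prod_{p\mid bq}\Big(1+\frac{k^\alpha}p\Big)^{-1}\sum_{j\in\mathbb Z}k^{-\alpha j}\,\delta_{d_k(b)k^j},
\end{equation}
where $\delta_v$ is the unit mass at $v$.

\begin{theorem}\label{divisor}
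Let $k\ge2$ and $0<A<A_k$. For almost all $q$ the distribution of
\[
k^{-J}\bigg(\mathcal S_{d_k}(X,q,a)-\frac1{\varphi(q)}\sum_{\substack{n\le X\\ (n,q)=1}}\min\big(d_k(n),k^J\big)\bigg),\qquad a\in(\mathbb Z/q\mathbb Z)^\times,
\]
is at L\'evy distance $o(1)$ from the semistable law with characteristic function
\[
\exp\Big(\frac Q{\varphi(q)}\int_0^\infty\big(e^{itv}-1-it\min(v,1)\big)\,d\nu_q(v)\Big).
\]
\end{theorem}

The Gaussian law appears at $A=A_k$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{gauss}
Let $k\ge2$. Suppose that
\[
X/Q=(\log Q)^{A_k}\exp\big(2\theta_Q\,k\log k\sqrt{\log\log Q}\big),
\]
where $\theta_Q=o(\sqrt{\log\log Q})$ and $\theta_Q\to\theta\in(-\infty,+\infty]$. Let
\[
\mathcal M_j(X,q)=\frac1{\varphi(q)}\sum_{\substack{n\le X\\ (n,q)=1}}d_k(n)^j,\qquad
E_k(X,q,a)=\frac{\mathcal S_{d_k}(X,q,a)-\mathcal M_1(X,q)}{\mathcal M_2(X,q)^{1/2}} .
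\]
For almost all $q$, uniformly in real $x$,
\[
\frac1{\varphi(q)}\#\big\{a\in(\mathbb Z/q\mathbb Z)^\times: E_k(X,q,a)\le x\big\}=\Phi\big(x/\sqrt{\Phi(\theta)}\big)+o(1).
\]
\end{theorem}

The case $\theta=+\infty$ is a standard Gaussian law with a sharp cut-off for every $k$.

We do not settle the problem left open by \cite{FGKM,LY} of proving a Gaussian law when $q$ is a fixed power of $X$. Our method also needs $q$ to have small prime factors, so it says nothing about prime moduli or short intervals.

The main step is to show that the large values of $g$ fall into the classes modulo $q$ as if they were thrown in independently. We write $q=\ell r$ with $\ell$ a small prime and look at a class modulo $r$. Very few configurations of points are badly distributed modulo many primes $\ell$ at once, and an upper bound sieve is enough to show that such configurations rarely occur. No asymptotic formula for correlations of $g$ is needed.

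Several ideas are borrowed. That one pattern cannot be biased modulo many primes is the principle behind Tao's entropy decrement argument \cite{Tao}. Extracting a prime factor with the Tur\'an--Kubilius inequality goes back to Daboussi and K\'atai. For sums of independent random exponentials, the passage from stable to Gaussian laws was found in \cite{BKL,BBM}. Earlier Poisson laws, such as Gallagher's conditional one for primes \cite{Gal} and Khan's for integers with a typical number of prime factors \cite{Khan}, were proved by evaluating correlations.

\section{The distribution of large values}

\subsection{Preliminary Lemmas}
Write
\[
H=X/Q,\qquad \LL=\log\log X,\qquad P=\exp(\sqrt{\log X}).
\]
If $g=\rho_f$ we put $k=2$, so that $|g|\le d_k$ in all cases, by Deligne's bound. Implied constants may depend on $g$, on $A$ and on fixed test functions. The value $\alpha=2$ is used only for Theorem \ref{gauss}.

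We need four standard estimates. If $F\ge0$ is multiplicative, $F(p)\ll1$ and $\sum_p\sum_{j\ge2}F(p^j)p^{-j}\log p^j\ll1$, then \cite[Chapter III.3]{Ten}
\begin{equation}\label{mean}
\sum_{n\le x}F(n)\ll\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{F(p)}p\Big).
\end{equation}
For a fixed Dirichlet character $\chi$ and a fixed continuous function $h$,
\begin{equation}\label{ST}
\sum_{p\le x}h(g(p))\chi(p)\log p=\mathbf 1_{\chi\ \mathrm{principal}}\cdot x\,\E h(Y)+o(x).
\end{equation}
For $\rho_f$ this is the Sato--Tate law in progressions. It follows from the cuspidal automorphy of $\mathrm{sym}^jf\otimes\chi$ for $j\ge1$ \cite{NT} and non-vanishing on the line $\mathrm{Re}\, s=1$ \cite{JS}.

In the next two estimates $\chi$ must be non-principal if $g=d_k$. If $\chi$ is primitive of conductor at most $(\log x)^C$, then \cite[Chapter 5]{IK}
\begin{equation}\label{SW}
\sum_{p\le x}g(p)\chi(p)\log p\ll_C x(\log x)^{-C}.
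\end{equation}
If $\chi$ has modulus at most $X$ and conductor at most $H^2$, then for some $\delta=\delta(g)>0$
\begin{equation}\label{conv}
\sum_{n\le X}g(n)\chi(n)\ll X^{1-\delta}.
\end{equation}
This follows from Perron's formula and the convexity bound, since the missing Euler factors contribute $X^{o(1)}$ in $\mathrm{Re}\, s\ge1/2$.

We now choose the scale $B$ on which $g$ is measured. Let $M(s)=\sum_{p\le X}|g(p)|^s/p$. By \eqref{ST}, $M^{(j)}(s)=(\kappa^{(j)}(s)+o(1))\LL$ for each $j\ge0$, locally uniformly in $s>0$. So there is $\sigma=\alpha+o(1)$ with
\[
\sigma M'(\sigma)-M(\sigma)+\LL+\tfrac12\log\LL=\log H .
\]
For Theorem \ref{hecke} let $B=e^{M'(\sigma)}$. For Theorem \ref{divisor} let $B=k^J$. In that case Stirling's formula gives $N_j\asymp Q$ for $j=k^\sigma\LL+O(1)$. As $N_{j+1}/N_j=\LL/j$, we get $J=k^\sigma\LL+O(1)$ and $B\asymp e^{M'(\sigma)}$. Thus for $\alpha<2$
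\begin{equation}\label{sharp}
\frac{B^{-\sigma}e^{M(\sigma)}}{\sqrt{\LL}\,\log X}\asymp\frac1H .
\end{equation}
For Theorem \ref{gauss} let $B^2=Q^{-1}\sum_{n\le X}d_k(n)^2\asymp H(\log X)^{k^2-1}$.

In all three cases $B=(\log X)^{\kappa'(\alpha)+o(1)}$. Since $I(\alpha)=A$, it follows that
\begin{equation}\label{crude}
\frac{V^{-s}e^{M(s)}}{\log X}=\frac{(\log X)^{o(1)}}H\qquad\text{if } V=B(\log X)^{o(1)}\text{ and } s=\alpha+o(1).
\end{equation}

\begin{lemma}\label{split}
Suppose $|W(v)|\le(\log X)^{o(1)}|v|^s$ with $s=\alpha+o(1)$. For $X^{1/2}\le x\le X$ let
\[
u(n)=W\Big(\frac{g(n)}B\Big),\qquad u_1(n)=\frac{u(n)}{\log x}\sum_{p\,\|\,n,\ p>P}\log p .
\]
Then $\sum_{n\le x}|u(n)-u_1(n)|\ll xH^{-1}(\log X)^{-1/3}$. Moreover, for any Dirichlet character $\chi$,
\[
\sum_{n\le x}u_1(n)\chi(n)=\frac1{\log x}\sum_{m\le x/P}\chi(m)\sum_{P<p\le x/m}W\Big(\frac{g(m)g(p)}B\Big)\chi(p)\log p+O\Big(\frac x{\sqrt P}\Big).
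\]
\end{lemma}

\begin{proof}
We have
\[
\log x-\sum_{p\|n,\ p>P}\log p=\log\frac xn+\sum_{p\|n,\ p\le P}\log p+\sum_{p^j\|n,\ j\ge2}\log p^j .
\]
Multiply by $|g(n)|^s$ and sum over $n\le x$. By \eqref{mean}, for $p^j\le x^{1/2}$ the integers with $p^j\|n$ have total weight $\ll d_k(p^j)^3p^{-j}xe^{M(s)}/\log X$. Higher prime powers exceeding $x^{1/2}$ contribute $x^{3/4+o(1)}$, and $\log(x/n)$ is handled by partial summation. The total is $\ll xe^{M(s)}\log P/\log X$, so the first claim follows from \eqref{crude}.

For the second claim write $n=mp$ with $p\nmid m$. The terms with $p\mid m$ that we have added contribute $\ll x(\log X)^{O(1)}\sum_{p>P}p^{-2}$.
\end{proof}

\subsection{A local limit theorem}
In this subsection $\alpha<2$. Let $K=\sum_{m\le X}|g(m)|^\sigma/m$. Then $K\asymp e^{M(\sigma)}$, where the lower bound follows from Rankin's trick applied to the $X^{1/C}$-smooth numbers with $C$ large.

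\begin{lemma}\label{LLT}
Uniformly in real $y$,
\[
\sum_{\substack{m\le X\\ y<\log|g(m)|\le y+1}}\frac{|g(m)|^\sigma}m\ll\frac K{\sqrt\LL}.
\]
If $g=\rho_f$, $w\ge1$ is a fixed integer and $h$ is continuous with compact support, then
\[
\sum_{\substack{m\le X\\ (m,w)=1}}\frac{|g(m)|^\sigma}m\,h\Big(\log\frac{|g(m)|}B\Big)=\frac K{\sqrt{2\pi\kappa''(\alpha)\LL}}\Big(\mathfrak s(w)\int_{\mathbb R} h+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Let $z=X^{1/\LL^2}$, and write $m=bm'$ where $b$ is the $z$-smooth part of $m$. Replace the condition $bm'\le X$ by $m'\le X$. The new terms with $b>X^{1/\LL}$ have total weight $\ll Ke^{-\LL}$, by Rankin's trick. The other new terms have $X<m\le X^{1+1/\LL}$, and total weight $\ll K/\LL$ by \eqref{mean}.

We now have a product measure, of mass $(\mathfrak s(w)+o(1))K$ under the condition $(m,w)=1$. After normalizing it, $Z_1=\log|g(b)|$ and $Z_2=\log|g(m')|$ are independent random variables, and
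\[
\E|Z_2|\ll\sum_{z<p\le X}\frac1p\ll\log\LL .
\]

The variable $Z_1$ is a sum of independent variables indexed by the primes $p\le z$ with $p\nmid w$. It has mean $M'(\sigma)+O(\log\LL)$ and variance $(\kappa''(\alpha)+o(1))\LL$. The third absolute moments of the summands add up to $O(\LL)$, so Lyapunov's central limit theorem applies. Also
\[
|\E e^{i\xi Z_1}|\ll\exp\Big(-\sum_{p\le z}\frac{|g(p)|^\sigma}p\big(1-\cos(\xi\log|g(p)|)\big)\Big)\le e^{-c\xi^2\LL}.
\]
For $d_k$ the last inequality holds when $|\xi|\le1/\log k$. For $\rho_f$ it holds when $|\xi|\le C$, for any $C\ge2$ and some $c=c(C)>0$. To see this, keep the primes with $1/(2C)\le\log|\rho_f(p)|\le1/C$ and use \eqref{ST}.

Let $h$ be continuous and integrable, with compactly supported Fourier transform (supported close to $0$ if $g=d_k$). Fourier inversion gives $\E h(Z_1-y)\ll\LL^{-1/2}$ for all $y$. Taking $h\ge\mathbf 1_{[0,1]}$ proves the first claim. For $g=\rho_f$, dominated convergence gives
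\[
\E h(Z_1-y)=\frac{\int h+o(1)}{\sqrt{2\pi\kappa''(\alpha)\LL}}\qquad\text{if } |y-\log B|\le\LL^{1/4}.
\]
A real continuous function of compact support lies between two such functions $h$ whose integrals are arbitrarily close. Since $\mathbb P(|Z_2|>\LL^{1/4})=o(1)$, the second claim follows by conditioning on $Z_2$.
\end{proof}

Sum the first bound over $y$ and use \eqref{sharp}. For fixed $0\le s<\alpha$ and all $v>0$ we obtain
\begin{equation}\label{logtail}
\frac1{\log X}\sum_{\substack{m\le X\\ |g(m)|\ge vB}}\frac1m\Big|\frac{g(m)}B\Big|^s\ll\frac{v^{s-\sigma}}H .
\end{equation}
Next apply Lemma \ref{split} with $W(y)=v^\sigma\mathbf 1_{|y|\ge v}$. Chebyshev's bound and \eqref{logtail} give
\begin{equation}\label{tail}
\#\{n\le x:|g(n)|\ge vB\}\ll v^{-\sigma}x/H\qquad(X^{1/2}\le x\le X,\ v>0).
\end{equation}

For $g=d_k$ let $\nu_q$ be as in \eqref{nu d}. For $g=\rho_f$ let
\[
d\nu_q(v)=\gamma\,\mathfrak s(q)\frac{dv}{|v|^{1+\alpha}},\qquad \gamma=\frac{\kappa(\alpha)Ke^{-M(\sigma)}}{2\sqrt{2\pi\kappa''(\alpha)}}\asymp1 .
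\]
In both cases $\nu_q(\{|y|\ge v\})\ll v^{-\alpha}$.

\begin{lemma}\label{levy}
Let $W$ be a fixed bounded continuous function that vanishes on $[-\varepsilon,\varepsilon]$ for some $\varepsilon>0$. Then
\[
\sum_{Q<q\le2Q}\bigg|\sum_{\substack{n\le X\\ (n,q)=1}}W\Big(\frac{g(n)}B\Big)-Q\int W\,d\nu_q\bigg|=o(Q^2).
\]
\end{lemma}

\begin{proof}
By \eqref{tail}, for $b\le X^{1/2}$ we have
\begin{equation}\label{unitary}
\#\{n=bm\le X:(b,m)=1,\ |g(n)|\ge\varepsilon B\}\ll Q\,d_k(b)^2/b .
\end{equation}
Fix $y$, and let $w$ be the product of the primes $p\le y$ dividing $q$. Replacing $q$ by $w$ changes both terms in the lemma by $O(Q\sum_{p\mid q,\,p>y}1/p)+o(Q)$. On average over $q$ this is $O(Q/y)$. So it is enough to prove that for each fixed $w$
\begin{equation}\label{fixed w}
\sum_{n\le X,\ (n,w)=1}W(g(n)/B)=Q\int W\,d\nu_w+o(Q).
\end{equation}

Let $g=\rho_f$, and apply Lemma \ref{split} with the principal character modulo $w$. Only $m$ with $|g(m)|\ge\varepsilon B/2$ occur. By \eqref{logtail}, those with $|g(m)|\ge vB$ contribute $O(Qv^{-\sigma})$. So we may use a continuous cut-off to confine $|g(m)|/B$ to a compact subset of $(0,\infty)$, and remove the cut-off at the end. On this set \eqref{ST} applies uniformly, and the sum over $p$ equals
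\[
(X/m-P)\,\E W(Yg(m)/B)+o(X/m).
\]
By \eqref{mean} and \eqref{crude}, dropping the term $P$ and extending the sum to $m\le X$ costs $o(Q)$. Since $Y$ is symmetric, the expectation depends only on $|g(m)|$. Now \eqref{fixed w} follows from Lemma \ref{LLT} with $h(y)=e^{-\alpha y}\E W(Ye^y)$, because
\[
\int_{\mathbb R} h=\frac{\kappa(\alpha)}2\int_{\mathbb R}W(v)\frac{dv}{|v|^{1+\alpha}} .
\]

Let $g=d_k$. Write $n=bm$ with $b$ squarefull, $m$ squarefree and $(b,m)=1$. By \eqref{unitary} we may assume that $b$ is bounded. By \eqref{tail} we may then assume that $m$ has $J+j$ prime factors with $j$ bounded. The Sathe--Selberg formula \cite[Chapter II.6]{Ten} states that the number of such $m\le X/b$ coprime to $bw$ is
\[
\frac{N_{J+j}}b\Big(G(k^\alpha)\prod_{p\mid bw}\Big(1+\frac{k^\alpha}p\Big)^{-1}+o(1)\Big).
\]
Since $N_{J+j}\sim k^{-\alpha j}N_J$ and $d_k(n)/B=d_k(b)k^j$, this gives \eqref{fixed w}.
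\end{proof}

\section{The distribution in progressions}

\subsection{The proof of Theorems \ref{hecke}, \ref{divisor} and \ref{gauss}}
When $g=\rho_f$, call a function $W:\mathbb R\to\mathbb C$ \emph{admissible} if it is fixed, bounded and continuous, and equals a multiple of $v$ near $v=0$. When $g=d_k$, we let $W$ depend on $X$, and call it admissible if for some constant $c$
\begin{equation}\label{adm}
|W(v)-cv|\le(\log X)^{o(1)}|v|^\alpha .
\end{equation}
A function of the first kind also satisfies \eqref{adm}, with $c=0$ if $\alpha\le1$ and $c=W'(0)$ if $\alpha>1$. Given $W$, put $u(n)=W(g(n)/B)$ for $n\le X$ and $u(n)=0$ for $n>X$. Let
\[
\overline u(q)=\frac1{\varphi(q)}\sum_{(n,q)=1}u(n),\qquad U(q,a)=\sum_{n\equiv a\bmod q}u(n)-\overline u(q).
\]
A star restricts a sum to reduced classes or to primitive characters.

The theorems rest on two propositions, whose proofs we postpone.

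\begin{proposition}\label{var}
Let $W$ be admissible. Uniformly for $Q/H\le R\le Q$,
\[
\sum_{R<q\le2R}\ \sumstar_{a\bmod q}|U(q,a)|\ll R^{3/2}\|u\|_2+o(RQ),
\]
where the constant in front of $R^{3/2}\|u\|_2$ is absolute. If $g=\rho_f$ and $W$ is odd, then also $\varphi(q)\overline u(q)=o(Q)$, uniformly for $q\le2Q$.
\end{proposition}

\begin{proposition}\label{indep}
Let $W$ be admissible, with $|1+W|=1$ and $\|u\|_2^2\ll Q$. Suppose that $u(n)=0$ whenever $|g(n)|<V$, where $V=B(\log X)^{o(1)}$. Let
\[
\mathcal E(q)=\sumstar_{a\bmod q}\ \prod_{n\equiv a\bmod q}(1+u(n))-\varphi(q)e^{\overline u(q)} .
\]
Then $\sum_{Q<q\le2Q}|\mathcal E(q)|=o(Q^2)$.
\end{proposition}

We will often use that $e^z$ is $1$-Lipschitz in $\mathrm{Re}\,z\le0$. We also need the following remark. Let $\mu_q$ and $\mu_q^*$ be probability measures whose characteristic functions satisfy, for every fixed $t$,
\begin{equation}\label{cf}
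\sum_{Q<q\le2Q}\varphi(q)\,\big|\widehat{\mu_q}(t)-\widehat{\mu^*_q}(t)\big|=o(Q^2).
\end{equation}
Suppose that for each $\eta>0$ the $\mu_q^*$ with $\varphi(q)\ge\eta q$ form a tight family. Then $\mu_q$ and $\mu_q^*$ are at L\'evy distance $o(1)$ for almost all $q$. Indeed, only $O(\eta Q)$ moduli have $\varphi(q)<\eta q$. For almost all of the others $\int|\widehat{\mu_q}-\widehat{\mu^*_q}|e^{-t^2}dt=o(1)$, by dominated convergence. Along any sequence of these moduli on which $\mu_q^*$ converges, $\mu_q$ therefore has the same limit.

\begin{proof}[Proof of Theorems \ref{hecke} and \ref{divisor}]
Let $\tau(v)=\max(-1,\min(v,1))$, and let $\mu_q$ be the distribution of
\begin{equation}\label{centered}
\frac{\mathcal S_g(X,q,a)}B-\frac1{\varphi(q)}\sum_{n\le X,\ (n,q)=1}\tau\Big(\frac{g(n)}B\Big).
\end{equation}
Fix $t$ and $0<\varepsilon<1/2$. Let $\psi:\mathbb R\to[0,1]$ be even and continuous, equal to $0$ for $|v|\le\varepsilon$ and to $1$ for $|v|\ge2\varepsilon$. Insert $1=\psi+(1-\psi)$ in both sums in \eqref{centered}.

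The part coming from $1-\psi$ is $U(q,a)$ for $W(v)=v(1-\psi(v))$. Here $\|u\|_2^2\ll Q\varepsilon^{2-\sigma}$ by \eqref{tail}. By Proposition \ref{var}, discarding this part changes the left side of \eqref{cf} by $O(\varepsilon^{1-\alpha/2}Q^2)+o(Q^2)$.

To the remaining part we apply Proposition \ref{indep} with $W(v)=e^{itv\psi(v)}-1$, and then Lemma \ref{levy}. In the sense of \eqref{cf}, its characteristic function is
\[
\exp\Big(\frac Q{\varphi(q)}\int\big(e^{itv\psi(v)}-1-it\tau(v)\psi(v)\big)\,d\nu_q(v)\Big).
\]
Replacing $\psi$ by $1$ changes the integral by $O(\varepsilon^{2-\alpha})$. Letting $\varepsilon\to0$, we obtain \eqref{cf} with
\[
\widehat{\mu_q^*}(t)=\exp\Big(\frac Q{\varphi(q)}\int\big(e^{itv}-1-it\tau(v)\big)\,d\nu_q(v)\Big).
\]
The tail bound for $\nu_q$ gives the required tightness. This proves Theorem \ref{divisor}.

For $g=\rho_f$ the last integral is $-\gamma C_\alpha\mathfrak s(q)|t|^\alpha$, where $C_\alpha=\int_{\mathbb R}(1-\cos v)|v|^{-1-\alpha}dv$. When $\varphi(q)\ge\eta q$, we have $\mathfrak s(q)Q/\varphi(q)\asymp_\eta1$, and the centering in \eqref{centered} is $o(1)$ by the last part of Proposition \ref{var}. Since $Z_\alpha$ has a continuous distribution function, Theorem \ref{hecke} follows with $\mathcal B=(\gamma C_\alpha)^{1/\alpha}B$.
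\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Here $\alpha=2$. For fixed $w$, the Selberg--Delange formula \cite[Chapter II.5]{Ten} gives
\[
\sum_{n\le X,\ (n,w)=1}d_k(n)^s=\Big(C(s)\prod_{p\mid w}F_p(s)^{-1}+o(1)\Big)X(\log X)^{k^s-1}
\]
uniformly for complex $s$ near $2$, where $C$ is continuous and $C(2)>0$. Give each $n\le X$ coprime to $w$ the weight $(d_k(n)/B)^2$. The total weight is $(\mathfrak s(w)+o(1))Q$. Taking $s=2+i\xi/\sqrt\LL$ shows that, for these weights, $\log d_k(n)$ is asymptotically normal with mean $k^2\LL\log k$ and standard deviation $k\sqrt\LL\log k$. Note that
\[
\log B=k^2\LL\log k+\theta_Q\,k\sqrt\LL\log k+O(1).
\]

Let $V=\exp(k^2\LL\log k-\LL^{2/3})$. The integers with $d_k(n)<V$ have total weight $o(Q)$. The function $v\mathbf 1_{|v|<V/B}$ satisfies \eqref{adm} with $c=1$. So by Proposition \ref{var} we may discard these integers from $(\mathcal S_{d_k}-\mathcal M_1)/B$.

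Apply Proposition \ref{indep} with $W(v)=(e^{itv}-1)\mathbf 1_{|v|\ge V/B}$. In the sense of \eqref{cf}, the characteristic function of what remains is $\exp(\Sigma(q)/\varphi(q))$, where
\[
\Sigma(q)=\sum_{\substack{n\le X,\ (n,q)=1\\ d_k(n)\ge V}}\Big(e^{itd_k(n)/B}-1-it\frac{d_k(n)}B\Big).
\]
Put $v=d_k(n)/B$. The summand is $-\frac12t^2v^2(1+O(\varepsilon))$ for $v\le\varepsilon$, it is $O(\varepsilon v^2)$ for $v\ge1/\varepsilon$, and it is always $O(v^2)$. The range $v\le\varepsilon$ carries a proportion $\Phi(\theta)+o(1)$ of the weight, and the range $\varepsilon<v<1/\varepsilon$ carries a proportion $o(1)$. Hence
\[
\Sigma(w)=-\tfrac12t^2\Phi(\theta)\mathfrak s(w)Q+o(Q).
\]

The multiples of a prime $p$ have total weight $O(Q/p)$. As in Lemma \ref{levy}, we may therefore pass from $w$ to $q$ on average, both in this formula and in the formula for the total weight. Thus for almost all $q$ the distribution of $(\mathcal S_{d_k}-\mathcal M_1)/B$ is at L\'evy distance $o(1)$ from the centered Gaussian of variance $\Phi(\theta)\mathfrak s(q)Q/\varphi(q)$, and $\mathcal M_2/B^2=\mathfrak s(q)Q/\varphi(q)+o(1)$. The theorem follows.
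\end{proof}

\subsection{The proof of Proposition \ref{var}}
We follow the usual proof of the Barban--Davenport--Halberstam theorem. With $\widehat u(\chi)=\sum_nu(n)\chi(n)$ we have
\[
U(q,a)=\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}\overline{\chi}(a)\widehat u(\chi)=U^+(q,a)+U^-(q,a),
\]
where $U^+$ contains the characters of conductor $r>H^2$. By Cauchy--Schwarz and orthogonality,
\begin{equation}\label{CS}
\sum_{R<q\le2R}\ \sumstar_{a\bmod q}|U^\pm(q,a)|\ll R^{1/2}\Big(\sum_{R<q\le2R}\sum_\chi|\widehat u(\chi)|^2\Big)^{1/2},
\end{equation}
where $\chi$ runs over the characters in $U^\pm$.

For $U^+$ write $q=rs$. For each $s\le2R/H^2$ apply the large sieve \cite[Theorem 7.13]{IK} to $u(n)\mathbf 1_{(n,s)=1}$. The double sum in \eqref{CS} is
\[
\le\sum_{s\le2R/H^2}\Big(X+\frac{4R^2}{s^2}\Big)\|u\|_2^2\ll R^2\|u\|_2^2,
\]
because $X/H^2\le R$. This gives the first term in the proposition.

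It remains to show that $U^-$ contributes $o(RQ)$. It is linear in $W$, and the function $cv$ makes a negligible contribution by \eqref{conv}. So we may replace $W$ by $W_0(v)=W(v)-cv$, to which Lemma \ref{split} applies. Write $u=u_1+u_2$, with $u_1$ as in that lemma.

For $(an,q)=1$ we have
\[
\sumstar_{\chi\bmod r}\overline\chi(a)\chi(n)=\sum_{b\mid(r,n-a)}\mu(r/b)\varphi(b).
\]
The average of its absolute value over the reduced classes $a$ modulo $q$ is at most $d_2(r)$. Hence $u_2$ contributes
\[
\ll\|u_2\|_1\sum_{r\le H^2}\frac{R\,d_2(r)}r\ll RQ\LL^2(\log X)^{-1/3}=o(RQ).
\]

For primitive $\chi$ let
\[
\mathcal T(\chi)=\frac1{\log X}\sum_{m\le X/P}\bigg|\sum_{P<p\le X/m}W_0\Big(\frac{g(m)g(p)}B\Big)\chi(p)\log p\bigg| .
\]
If $\chi$ induces $\chi'$ modulo $q$, then $|\widehat{u_1}(\chi')|\le\mathcal T(\chi)+O(X/\sqrt P)$ by Lemma \ref{split}. The error term also covers the primes $p>P$ dividing $q$. By \eqref{CS} it suffices to prove
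\begin{equation}\label{goal}
\sum_{1<r\le H^2}\frac1r\sumstar_{\chi\bmod r}\mathcal T(\chi)^2=o(Q^2).
\end{equation}
For $g=d_k$ this is immediate from \eqref{SW}, since $g(p)$ is constant.

Let $g=\rho_f$. Then $W_0$ is linear on some interval $[-2\varepsilon,2\varepsilon]$. The terms with $|g(m)|\le\varepsilon B$ are therefore negligible by \eqref{SW}, and we delete them from $\mathcal T(\chi)$. In the other terms $W_0(g(m)g(p)/B)\ll|g(m)/B|^s$, where $s=0$ if $\alpha\le1$ and $s=1$ if $\alpha>1$.

The large sieve of Bombieri and Davenport \cite[Th\'eor\`eme 8]{Bom} implies that
\[
\sum_{r\le x^{1/4}}\ \sumstar_{\chi\bmod r}\Big|\sum_{p\le x}a_p\chi(p)\Big|^2\ll x^2\qquad\text{if } |a_p|\le\log p .
\]
By Minkowski's inequality and \eqref{logtail}, we get $\sum_{r\le H^2}\sum^*_{\chi}\mathcal T(\chi)^2\ll Q^2$. So the terms of \eqref{goal} with $r>r_0$ contribute $O(Q^2/r_0)$.

Now fix a non-principal $\chi$. The $m$ with $|g(m)|>vB$ contribute $O(Qv^{s-\sigma})$ to $\mathcal T(\chi)$, by \eqref{logtail}. For fixed $v$ the remaining $m$ contribute $o(Q)$, by \eqref{ST} and \eqref{logtail}. Hence $\mathcal T(\chi)=o(Q)$, and \eqref{goal} follows.

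If $W$ is odd, then $\E W_0(Yv)=0$ for all $v$. Since \eqref{SW} and \eqref{conv} hold for $\rho_f$ with principal characters too, the same argument gives $\widehat u(\chi_0)=o(Q)$. \qed

\subsection{The proof of Proposition \ref{indep}}
Let $\mathcal A=\{n\le X:|g(n)|\ge V\}$. By \eqref{crude} we can choose $\beta=\beta(X)\to0$ with $\beta\ge\LL^{-1/10}$ and
\begin{equation}\label{beta}
\frac{V^{-\alpha}e^{M(\alpha)}}{\log X}\le\frac{(\log X)^{\beta^5}}H .
\end{equation}
Let $D$ be a power of $2$ with
\begin{equation}\label{D}
(\log X)^{\beta^4}\le D\le(\log X)^{\beta^3}.
\end{equation}
Thus $D=H^{o(1)}$, while $\LL$ and $(\log X)^{\beta^5}$ are $D^{o(1)}$. Let $\mathcal P$ be the set of primes in $(D,2D]$, and write $\E_\ell$ for the average over $\ell\in\mathcal P$. Let $Q/(2D)<r\le2Q/D$ and $N=\lceil2DH\rceil$. Every $n\le X$ can be written as $a+rh$ with $1\le a\le r$ and $0\le h<N$. All estimates below are uniform in $D$ and $r$.

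Since $\mathbf 1_{\mathcal A}\le|g/V|^\alpha$, the bounds \eqref{mean} and \eqref{beta} give
\begin{equation}\label{size}
|\mathcal A|\le QD^{o(1)},\qquad\#\{n\in\mathcal A:\ell\mid n\}\le QD^{-1+o(1)}\quad(\ell\in\mathcal P).
\end{equation}

\begin{lemma}\label{sieve}
There is a set $\mathcal A'\subset\mathcal A$ with $|\mathcal A\setminus\mathcal A'|=o(Q)$ and the following property. If $1\le j\le D^2$ and $h_1,\dots,h_j\in[0,N)$ are distinct integers, then
\[
\#\{a\le r:(a,r)=1,\ a+rh_i\in\mathcal A'\text{ for all }i\}\le r\Big(\frac{(\log X)^{C\beta}}H\Big)^j,
\]
where $C$ does not depend on $j$.
\end{lemma}

\begin{proof}
Let $y=\exp(\LL^2)$ and $z=\exp((\log X)^{1-\beta^2})$. Let $b(n)$ be the largest divisor of $n$ composed of primes in $(y,z]$. Let $\mathcal A'$ consist of the $n\in\mathcal A$ with $\Omega(n/b(n))\le\beta\LL$ and $b(n)\le z^{\LL}$. The indicator function of $\mathcal A\setminus\mathcal A'$ is at most
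\[
\Big|\frac{g(n)}V\Big|^\alpha\Big((3/2)^{\Omega(n/b(n))-\beta\LL}+e^{-\LL}b(n)^{1/\log z}\Big).
\]
The reciprocals of the primes up to $X$ outside $(y,z]$ add up to $O(\beta^2\LL)$. So \eqref{mean} and \eqref{beta} give
\[
|\mathcal A\setminus\mathcal A'|\ll Q(\log X)^{-\beta\log(3/2)+O(\beta^2)}=o(Q).
\]

Now prescribe the values $b_i=b(a+rh_i)$. Since $(a,r)=1$ and $y>N$, they are pairwise coprime. So $a$ lies in one class modulo $b=b_1\cdots b_j$, and $b\le z^{j\LL}=X^{o(1)}$. For each prime $p\in(y,z]$ with $p\nmid br$, the integer $a$ avoids exactly $j$ classes modulo $p$. The sum of $1/p$ over these primes is at most $\LL$, and equals $\LL+O(\beta^2\LL)$.

Let $\lambda$ be the least even integer exceeding $10j\LL$. Truncate inclusion-exclusion at order $\lambda$, as in Brun's pure sieve. The number of such $a$ is at most
\[
\frac rb\bigg(\prod_p\Big(1-\frac jp\Big)+\frac{(j\LL)^\lambda}{\lambda!}\bigg)+(1+jz)^\lambda\le\frac rb(\log X)^{-j+O(j\beta^2)},
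\]
since $(j\LL)^\lambda/\lambda!\le e^{-\lambda}$, while $(1+jz)^\lambda$ and $(\log X)^j$ are $X^{o(1)}$.

Finally, $|g(b_i)|\ge Vk^{-\beta\LL}$. The sum of $1/b_i$ over all possible values of $b_i$ is therefore $\ll(Vk^{-\beta\LL})^{-\alpha}e^{M(\alpha)}$. The lemma follows from \eqref{beta}.
\end{proof}

By a \emph{list} we mean a finite sequence $T$ of pairs $(h,\zeta)$, where $h\in[0,N)$ is an integer and $|\zeta|=1$. Define
\[
\Pi_T(\ell,c)=\prod_{\substack{(h,\zeta)\in T\\ h\equiv c\bmod\ell}}\zeta,\qquad
\Theta_T(\ell)=\frac1\ell\sum_{c\bmod\ell}\Pi_T(\ell,c),\qquad
\Psi_T(\ell)=\prod_{(h,\zeta)\in T}\Big(1+\frac{\zeta-1}\ell\Big).
\]
All three have modulus at most $1$. If the $h$ were independent and uniform modulo $\ell$, then $\Psi_T(\ell)$ would be the expectation of $\Theta_T(\ell)$. Put
\[
\mathcal D(T)=\E_\ell|\Theta_T(\ell)-\Psi_T(\ell)|^2,\qquad\|T\|^2=\sum_{(h,\zeta)\in T}|\zeta-1|^2 .
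\]

\begin{lemma}\label{step}
Let $T$ be a list and $|\zeta|=1$. If $X$ is large, then all but at most $NH^{-1/13}$ integers $h\in[0,N)$ satisfy
\begin{equation}\label{accept}
\mathcal D\big(T\cup\{(h,\zeta)\}\big)\le\mathcal D(T)+D^{-5/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=(\zeta-1)/\ell$. Appending $(h,\zeta)$ changes $\Delta=\Theta_T(\ell)-\Psi_T(\ell)$ to
\[
\Delta'=(1+x)\Delta+x\big(\Pi_T(\ell,h)-\Theta_T(\ell)\big).
\]
Since $|1+x|\le1$ and $|x|\le2/D$, expanding the square gives
\[
|\Delta'|^2\le|\Delta|^2+\frac{16}Df_\ell(h)+\frac{16}{D^2},
\]
where $f_\ell$ is a real function of period $\ell$ and mean zero, with $|f_\ell|\le1$. So \eqref{accept} holds whenever $|\E_\ell f_\ell(h)|\le D^{-1/3}$.

Let $L=\lfloor\log H/(4\log D)\rfloor$, so that $L\to\infty$ and $L=D^{o(1)}$. Expand $(\E_\ell f_\ell(h))^{2L}$. Each product $f_{\ell_1}\cdots f_{\ell_{2L}}$ has period at most $(2D)^{2L}$. By the Chinese remainder theorem it has mean zero unless every $\ell_i$ is repeated, and this leaves at most $\binom{|\mathcal P|}{L}L^{2L}\le(3L|\mathcal P|)^L$ tuples. Hence
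\[
\frac1N\sum_{0\le h<N}\big(\E_\ell f_\ell(h)\big)^{2L}\le\Big(\frac{3L}{|\mathcal P|}\Big)^L+\frac{(2D)^{2L}}N\le H^{-1/4+o(1)} .
\]
As $D^{2L/3}\le H^{1/6}$, the lemma follows from Markov's inequality.
\end{proof}

For $1\le a\le r$, let $T(a)$ be the list of pairs $(h,1+u(a+rh))$ with $a+rh\in\mathcal A$. Then $\sum_a\|T(a)\|^2=\|u\|_2^2\ll Q$.

\begin{lemma}\label{local}
We have
\[
\sumstar_{a\bmod r}\E_\ell\big|\Theta_{T(a)}(\ell)-\Psi_{T(a)}(\ell)\big|=o(r).
\]
\end{lemma}

\begin{proof}
Moving one $\zeta$ by a distance $\delta$ changes $\Theta_T(\ell)$ and $\Psi_T(\ell)$ by at most $\delta/D$. Deleting a pair has the same effect as moving its $\zeta$ to $1$. So we may replace $\mathcal A$ by $\mathcal A'$, at a total cost of $o(Q/D)=o(r)$. By \eqref{size} we may discard the $o(r)$ classes for which $T(a)$ has more than $D^{9/8}$ entries. We may then round each $\zeta$ to the nearest root of unity of order dividing $D^2$. This at most doubles $\|T(a)\|$.

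Given a list, go through its entries in order. \emph{Accept} an entry if \eqref{accept} holds with $T$ the list of entries accepted so far, and otherwise \emph{reject} it. Fix $0<\eta<1/4$. Call a list of length $j$ \emph{bad} if more than $\eta j$ of its entries are rejected.

We count the bad lists of length $j$ whose $\zeta$ are roots of unity as above. First choose the rejected positions, and then choose the entries one at a time, using Lemma \ref{step} at each rejected position. This gives at most $(2D^2N)^jH^{-\eta j/13}$ lists.

Call $a$ \emph{exceptional} if some of the entries of $T(a)$, taken in some order, form a bad list. Since $N\le3DH$, Lemma \ref{sieve} shows that the number of exceptional reduced classes is at most
\[
r\sum_{j\ge1}\Big(6D^3(\log X)^{C\beta}H^{-\eta/13}\Big)^j=o(r).
\]

Let $a$ be non-exceptional, and order $T=T(a)$ by decreasing $|\zeta-1|$. For every $j$, at most $\eta j$ of the first $j$ entries are rejected. By partial summation, the rejected entries form a list $T'$ with $\|T'\|^2\le\eta\|T\|^2$. Run the same procedure afresh on $T'$, and continue in this way. The length drops by a factor of at least $4$ each time. So $T$ is partitioned into $O(\log D)$ lists $T_0,T_1,\dots$ of accepted entries, with
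\[
\|T_i\|^2\le\eta^i\|T\|^2,\qquad\mathcal D(T_i)\le D^{9/8}\cdot D^{-5/4}=D^{-1/8}.
\]

We next show that $\Pi_{T_i}(\ell,c)$ is nearly constant in $c$ when $i\ge1$. From the identity $|1+(\zeta-1)/\ell|^2=1-\ell^{-1}(1-\ell^{-1})|\zeta-1|^2$ we get $1-|\Psi_{T_i}(\ell)|^2\le\|T_i\|^2/D$. Hence
\[
\frac1\ell\sum_{c\bmod\ell}|\Pi_{T_i}(\ell,c)-\Theta_{T_i}(\ell)|^2=1-|\Theta_{T_i}(\ell)|^2\le\frac{\|T_i\|^2}D+2|\Theta_{T_i}(\ell)-\Psi_{T_i}(\ell)| .
\]
In $\Theta_T(\ell)=\ell^{-1}\sum_c\prod_i\Pi_{T_i}(\ell,c)$, replace $\Pi_{T_i}(\ell,c)$ by $\Theta_{T_i}(\ell)$ for each $i\ge1$ in turn. The result is $\prod_{i\ge0}\Theta_{T_i}(\ell)$. Then replace each $\Theta_{T_i}$ by $\Psi_{T_i}$, which gives $\Psi_T(\ell)$. All factors have modulus at most $1$, so the errors add, and
\[
\E_\ell|\Theta_T(\ell)-\Psi_T(\ell)|\ll\sum_{i\ge1}\frac{\|T_i\|}{\sqrt D}+D^{-1/32}\log D\ll\sqrt{\frac\eta D}\,\|T\|+o(1).
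\]
Finally, $\sum_a\|T(a)\|\ll(rQ)^{1/2}\ll r\sqrt D$. So the sum in the lemma is $O(\sqrt\eta\,r)+o(r)$, and $\eta$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Note that $\mathrm{Re}\,u\le0$, so $|\mathcal E(q)|\le2q$. Let $q=\ell r$ with $\ell\in\mathcal P$ and $\ell\nmid r$. A reduced class $a$ modulo $r$ splits into $\ell$ classes modulo $q$, and all but one of them are reduced. Therefore
\[
\sumstar_{a\bmod q}\ \prod_{n\equiv a\bmod q}(1+u(n))=\ell\sumstar_{a\bmod r}\Theta_{T(a)}(\ell)+O(r).
\]
Since $|e^x-1-x|\le|x|^2$ for $\mathrm{Re}\,x\le0$, we also have
\[
\big|\Psi_{T(a)}(\ell)-e^{\overline u(r)/\ell}\big|\le\frac{\|T(a)\|^2}{D^2}+\frac{|U(r,a)|}\ell .
\]
By \eqref{size}, $\varphi(q)(\overline u(r)/\ell-\overline u(q))=o(Q)$. Hence $\ell\varphi(r)e^{\overline u(r)/\ell}=\varphi(q)e^{\overline u(q)}+o(Q)$. Together these estimates give
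\[
|\mathcal E(\ell r)|\le2D\sumstar_{a\bmod r}\big|\Theta_{T(a)}(\ell)-\Psi_{T(a)}(\ell)\big|+\sumstar_{a\bmod r}|U(r,a)|+o(Q).
\]

Average over $\ell$ and sum over $Q/(2D)<r\le2Q/D$. Use Lemma \ref{local} for the first term, and Proposition \ref{var} with $R=Q/(2D)$ and $R=Q/D$ for the second. The terms with $\ell\mid r$ contribute $O(Q^2/D^2)$ trivially. We obtain
\[
\sum_{\ell\in\mathcal P}\ \sum_{\substack{Q<q\le2Q\\ \ell\mid q}}|\mathcal E(q)|=o\Big(Q^2\sum_{\ell\in\mathcal P}\frac1\ell\Big).
\]

Now sum over all powers of two $D$ satisfying \eqref{D}. Let $\Lambda$ be the sum of the reciprocals of the primes $\ell$ that occur. Then $\Lambda=\log(1/\beta)+O(1)$, which tends to infinity. By the Tur\'an--Kubilius inequality, all but $O(Q/\Lambda)$ moduli $q\in(Q,2Q]$ are divisible by at least $\Lambda/2$ of these primes. Hence
\[
\sum_{Q<q\le2Q}|\mathcal E(q)|\le\frac2\Lambda\cdot o(Q^2\Lambda)+O\Big(\frac{Q^2}\Lambda\Big)=o(Q^2).\qedhere
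\]
\end{proof}

\end{document}
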